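# Yoneda categories of exact categories: singularity categories and Gorenstein dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanihara proved that the Yoneda category of a finite dimensional algebra Λ is 1-Gorenstein, with singularity category $D^b(\operatorname{mod}\underline{\operatorname{mod}}\,\Lambda)$. We give a semiorthogonal decomposition of the singularity category, and a formula for the Gorenstein dimension, for the Yoneda category of any exact category and of any $d\mathbb Z$-cluster tilting subcategory of one. No finiteness conditions, projectives or injectives are needed. Both of Hanihara's conclusions extend to all abelian categories and all $d$, with the bound 1 independent of $d$. For finite dimensional algebras, this bound characterizes the $d\mathbb Z$-cluster tilting subcategories among the $d$-cluster tilting ones.

## 1. Introduction

### Previous results

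Let Λ be a finite dimensional algebra and $\mathcal Y=\operatorname{add}\{A[i]\mid A\in\operatorname{mod}\Lambda,\ i\in\mathbb Z\}\subset D^b(\operatorname{mod}\Lambda)$. Hanihara [H1] proved that $\mathcal Y$ is coherent and 1-Gorenstein, and that
$$D_{sg}(\mathcal Y)\simeq D^b(\operatorname{mod}\underline{\operatorname{mod}}\,\Lambda).$$
The hereditary case of the equivalence is due to Kimura [Ki]. Iyama and Oppermann [IO, §4] proved its analogue for a $d$-cluster tilting module over an algebra of global dimension at most $d$.

More recently, [BHMPT] determines when $\mathcal Y$ is Auslander–Gorenstein, for Λ of finite global dimension, and [H2] studies a dg truncation of $\mathcal Y$. Both keep the setting of [H1] for Yoneda categories. To my knowledge, [H1] and [IO] are the most general earlier results of the kind considered here.

### Setting

Let $\mathcal E\ne0$ be an essentially small, idempotent complete exact category, and let $d\ge1$. A full additive subcategory $\mathcal M$, closed under summands, is *$d$-cluster tilting* if $\operatorname{Ext}^j(\mathcal M,\mathcal M)=0$ for $0<j<d$ and every $V\in\mathcal E$ has exact sequences
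$$0\to A_d\to\dots\to A_1\to V\to0,\qquad 0\to V\to B^1\to\dots\to B^d\to0$$
with $A_j,B^j\in\mathcal M$. This is equivalent to the usual definition [Kv, §4]. It is *$d\mathbb Z$-cluster tilting* if moreover $\operatorname{Ext}^j(\mathcal M,\mathcal M)=0$ whenever $d\nmid j$. **For $d=1$ this just means $\mathcal M=\mathcal E$.**

Except in Theorem D, $\mathcal M$ is $d\mathbb Z$-cluster tilting. Its *Yoneda category* $\mathcal Y$ is the graded category with the objects of $\mathcal M$ and
$$\mathcal Y^i(A,B)=\operatorname{Ext}^{di}_{\mathcal E}(A,B).$$
All $\mathcal Y$-modules are graded. Equivalently, they are modules over $\operatorname{add}\{A[di]\}\subset D^b(\mathcal E)$, as in [H1].

For $\mathcal C=\mathcal M$ or $\mathcal Y$, let $\operatorname{proj}\mathcal C$ denote the finitely generated projective modules, and $\operatorname{mod}\mathcal C$ the modules that have a resolution by them. Put
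$$D_{sg}(\mathcal C)=K^{-,b}(\operatorname{proj}\mathcal C)/K^b(\operatorname{proj}\mathcal C).$$
It contains the stable category $\underline{\mathrm{CM}}\,\mathcal C$ of totally reflexive modules. Note that $D_{sg}(\mathcal M)$ depends only on the additive category $\mathcal M$.

Let $\operatorname{Gd}\mathcal C$ be the supremum of the flat dimensions (fd) of all injective left and right $\mathcal C$-modules. We call $\mathcal C$ *Gorenstein* if this number is finite. For coherent $\mathcal C$, the condition $\operatorname{Gd}\mathcal C\le n$ means $n$-Gorenstein in the sense of [H1], because
$$\operatorname{Tor}_j(N,I)\cong\operatorname{Hom}(\operatorname{Ext}^j(N,\mathcal C),I)$$
for $N\in\operatorname{mod}\mathcal C$ and $I$ injective.

A *conflation* is an exact sequence
$$\xi:\quad0\to M_{d+1}\to M_d\to\dots\to M_1\to M_0\to0$$
in $\mathcal E$ with terms in $\mathcal M$. Its *defect* is $F_\xi=\operatorname{Coker}(\mathcal M(-,M_1)\to\mathcal M(-,M_0))$. The defects form the abelian category $\operatorname{eff}\mathcal M$ of effaceable functors.

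An $\mathcal M$-module $N$ is *left exact* if $0\to N(M_0)\to\dots\to N(M_{d+1})$ is exact for every ξ. Put
$$r(\mathcal M)=\sup\{\operatorname{fd}N\mid N\text{ left exact},\ \operatorname{fd}N<\infty\}.$$

### New results

**Theorem A.** *Induction along $\mathcal M\subset\mathcal Y$ gives fully faithful triangle functors*
$$\Phi:D^b(\operatorname{eff}\mathcal M)\to D_{sg}(\mathcal Y),\qquad L:\bigoplus_{i\in\mathbb Z}D_{sg}(\mathcal M)\to D_{sg}(\mathcal Y).$$
*Their images form a semiorthogonal decomposition, with $\operatorname{Hom}(\operatorname{Im}L,\operatorname{Im}\Phi)=0$. In particular, Φ is an equivalence if and only if $D_{sg}(\mathcal M)=0$. In that case $D_{sg}(\mathcal Y)=\underline{\mathrm{CM}}\,\mathcal Y$.*

**Theorem B.** *$\mathcal Y$ is Gorenstein if and only if $\mathcal M$ is Gorenstein. In that case*
$$\operatorname{Gd}\mathcal Y=\begin{cases}r(\mathcal M)&\text{if }\operatorname{Ext}^{2d}(\mathcal M,\mathcal M)=0,\\ \max\{r(\mathcal M),1\}&\text{otherwise.}\end{cases}$$

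**Theorem C.** *In each of the following cases, $D^b(\operatorname{eff}\mathcal M)\simeq D_{sg}(\mathcal Y)=\underline{\mathrm{CM}}\,\mathcal Y$.*

1. *$\mathcal E$ is abelian and $d$ is arbitrary. Here $\operatorname{Gd}\mathcal Y=0$ if $\operatorname{Ext}^{2d}(\mathcal M,\mathcal M)=0$, and $\operatorname{Gd}\mathcal Y=1$ otherwise.*
2. *$d=1$ and $\mathcal E$ is quasi-abelian, with all kernel–cokernel pairs exact. Here $\operatorname{Gd}\mathcal Y\le1$.*
3. *$d=1$, and $\mathcal E$ is a proper, contravariantly finite, resolving subcategory of $\operatorname{mod}\Lambda$ for a noetherian ring Λ, with $\Omega^n(\operatorname{mod}\Lambda)\subset\mathcal E$ for some $n$. Here $\operatorname{Gd}\mathcal Y$ is the least such $n$.*

*In particular, let $R$ be a Cohen–Macaulay local ring of dimension $n\ge1$ with a canonical module. The Yoneda category of $\mathrm{CM}\,R$ is coherent, has Gorenstein dimension exactly $n$, and has singularity category $D^b(\operatorname{mod}\underline{\mathrm{CM}}\,R)$.*

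**Theorem D.** *Let Λ be a finite dimensional algebra and $\mathcal M\subset\operatorname{mod}\Lambda$ any $d$-cluster tilting subcategory. Then $\operatorname{Gd}\mathcal Y\le1$ if and only if $\mathcal M$ is $d\mathbb Z$-cluster tilting. In that case $\mathcal Y$ is coherent and $D_{sg}(\mathcal Y)\simeq D^b(\operatorname{mod}\underline{\mathcal M})$.*

The main theorem of [H1] is the case $d=1$ of Theorem D. Its coherence statement is extended in Proposition 3.3. Coherence can fail for abelian categories (Remark 7.1), so Theorems A–C are formulated without it.

## 2. Preliminaries

Modules are right modules, that is, contravariant functors, unless stated otherwise. Composition is written from right to left. The setting is self-dual, so each statement has a version for left modules. We write
$$h_A=\mathcal M(-,A),\quad h^A=\mathcal M(A,-),\quad P_A=\mathcal Y(-,A),\quad P^A=\mathcal Y(A,-),$$
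and $X(n)^i=X^{i+n}$. Hom and $\otimes$ over $\mathcal Y$ denote degree zero parts.

We use three standard facts.

**(F1)** Flat modules are filtered colimits of finitely generated projectives. Flat dimension can be tested by Tor against finitely presented modules. For $N\in\operatorname{mod}\mathcal C$, the functors $\operatorname{Ext}^j(N,-)$ commute with filtered colimits.

**(F2)** ([Bu], [KV].) Let $H$ be a totally acyclic complex in $\operatorname{proj}\mathcal C$, and let $G=\operatorname{Coker}(H_1\to H_0)$. Then
$$\operatorname{Hom}_{D_{sg}}(G,X[n])=H^n\operatorname{Hom}(H,X)\qquad(X\in\operatorname{mod}\mathcal C,\ n\in\mathbb Z).$$

**(F3)** If all injective left modules have flat dimension at most $n$, then so does every right module $N$ of finite flat dimension. Indeed, for $m=\operatorname{fd}N$ the functor $\operatorname{Tor}_m(N,-)$ is left exact and nonzero, so it is nonzero on some injective.

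A conflation ξ has a class $\delta\in\mathcal Y^1(M_0,M_{d+1})$. It gives a complex
$$H_\xi:\quad\cdots\to P_{M_0}(-1)\xrightarrow{\delta}P_{M_{d+1}}\to\dots\to P_{M_0}\xrightarrow{\delta}P_{M_{d+1}}(1)\to\cdots,$$
with $P_{M_j}(-i)$ in homological degree $j+(d+2)i$. The next lemma is essentially known; see [EN1].

**Lemma 2.1.**

1. *$H_\xi$ is totally acyclic.*
2. *Every element of $\mathcal Y^i(A,B)$, $i\ge1$, is a product of $i$ classes of conflations.*

*Proof.* (1) Split ξ into sequences $0\to K_j\to M_j\to K_{j-1}\to0$ for $1\le j\le d$, with $K_0=M_0$ and $K_d=M_{d+1}$. Let $A\in\mathcal M$ and $q\in d\mathbb Z$. Dimension shifting gives $\operatorname{Ext}^{q+1}(A,K_j)=0$ for $2\le j\le d$, and $\operatorname{Ext}^{q-1}(A,K_j)=0$ for $0\le j\le d-2$. Hence $\operatorname{Ext}^q(A,\xi)$ is exact at $M_1,\dots,M_d$.

Up to sign, multiplication by δ is the composite of the connecting maps
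$$\operatorname{Ext}^q(A,K_0)\to\operatorname{Ext}^{q+1}(A,K_1)\to\dots\to\operatorname{Ext}^{q+d}(A,K_d).$$
All but the first are injective, and all but the last are surjective. This gives exactness at the remaining terms. The dual argument shows that the dual complex $H_\xi^*$ of left modules is exact.

(2) A class $\gamma\in\mathcal Y^i(A,B)$ is killed by some admissible epimorphism $M_1\to A$, and we may take $M_1\in\mathcal M$. Resolving its kernel gives a conflation, say with class δ. By (1), $\gamma=\gamma'\delta$ with $\gamma'$ of degree $i-1$.

If $i=1$, then $\gamma'\delta$ is itself the class of a conflation. Indeed, by [J, Theorem 4.14 and Proposition 4.8], any map $M_{d+1}\to B$ in $\mathcal M$ extends to a morphism of conflations that is the identity on $M_0$. The general case follows by induction. ∎

## 3. Effaceable modules and induction

By Lemma 2.1, $F_\xi$ has the projective resolution $0\to h_{M_{d+1}}\to\dots\to h_{M_0}$, and it is isomorphic to the submodule of $\mathcal Y^1(-,M_{d+1})$ generated by δ. Finitely generated $\mathcal M$-modules are cyclic, since $\mathcal M$ is additive. Therefore $\operatorname{eff}=\operatorname{eff}\mathcal M$ consists, up to isomorphism, of **the finitely generated submodules of the modules $\mathcal Y^1(-,B)$**.

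Let $F^\xi=\operatorname{Coker}(h^{M_d}\to h^{M_{d+1}})$ be the covariant defect. For every $\mathcal M$-module $N$,
$$\operatorname{Ext}^j_{\mathcal M}(F_\xi,N)=H^j\big(N(M_0)\to\dots\to N(M_{d+1})\big)=\operatorname{Tor}^{\mathcal M}_{d+1-j}(N,F^\xi).\tag{3.1}$$
Thus $N$ is left exact if and only if $\operatorname{Ext}^j(\operatorname{eff},N)=0$ for $j\le d$. Flat modules are left exact. Lemma 2.1 also gives
$$\operatorname{Ext}^j(F_\xi,\mathcal Y^1(-,B))=\begin{cases}0&1\le j\le d,\\ \mathcal Y^1(M_{d+1},B)\,\delta\subset\mathcal Y^2(M_0,B)&j=d+1.\end{cases}\tag{3.2}$$

Let $\operatorname{Eff}$ be the class of quotients of direct sums of objects of $\operatorname{eff}$. Let $tN$ be the largest submodule of $N$ in $\operatorname{Eff}$. The following properties are familiar from Auslander's theory of defects [Au]. We include the proof.

**Lemma 3.1.**

1. *$\operatorname{eff}$ is closed under kernels, cokernels and extensions.*
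2. *$\operatorname{Eff}$ is closed under submodules and quotients. Its objects are filtered colimits of objects of $\operatorname{eff}$, and so have flat dimension at most $d+1$.*
3. *An element $x\in N(A)$ lies in $tN$ if and only if it is killed by $M_1\to M_0=A$ for some conflation. In particular $\mathcal Y^i(-,B)\in\operatorname{Eff}$ for $i\ge1$.*
4. *$\operatorname{Hom}(\operatorname{eff},N/tN)=0$.*

*Proof.* (1) The class $\operatorname{eff}$ is closed under finite sums and finitely generated submodules, and its objects are finitely presented. Hence it is closed under images and kernels.

Let $F'\subset F\subset\mathcal Y^1(-,B)$ be finitely generated. Choose a conflation with $M_{d+1}=B$ whose class generates $F'$. Exactness of $H_\xi$ embeds $F/F'$ in $\mathcal Y^1(-,M_d)$. This gives closure under cokernels.

Let $0\to F'\to F\to F''\to0$ be exact, with $F'\subset\mathcal Y^1(-,B')$ and $F''\subset\mathcal Y^1(-,B'')$ finitely generated. By (3.2), the first inclusion extends to $F$. Hence $F$ embeds in $\mathcal Y^1(-,B'\oplus B'')$.

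(2) Let $S$ be a direct sum of objects of $\operatorname{eff}$. Its finitely generated submodules lie in $\operatorname{eff}$, so all its subquotients lie in $\operatorname{Eff}$. Moreover, $S/K$ is the filtered colimit of the modules $S'/K'\in\operatorname{eff}$, where $S'$ is a finite subsum and $K'\subset K\cap S'$ is finitely generated.

(3) An element of $tN$ is the image of an element of some $F\subset\mathcal Y^1(-,B)$. The latter element is the class of a conflation, so it is killed by that conflation's map $M_1\to M_0$. Conversely, an element killed by $M_1\to M_0$ defines a map $F_\xi\to N$. The last assertion follows from Lemma 2.1(2).

(4) A map $F\to N/tN$ with $F\in\operatorname{eff}$ gives, by pullback, a class in $\operatorname{Ext}^1(F,tN)$. By (2) and (F1), this class comes from an extension $0\to F'\to F''\to F\to0$ with $F'\in\operatorname{eff}$. The composite $F''\to F\to N/tN$ then lifts to $N$. Since $F''\in\operatorname{eff}$, the lift lands in $tN$. So the original map is zero. ∎

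Write $\widetilde N=N\otimes_{\mathcal M}\mathcal Y$. Thus $\widetilde{h_A}=P_A$ and $\widetilde N^0=N$. The left version of Lemma 3.1 shows that $\operatorname{fd}\mathcal Y^i(A,-)\le d+1$. Hence
$$\operatorname{Tor}_j^{\mathcal M}(-,\mathcal Y)=0\qquad(j>d+1).\tag{3.3}$$

**Lemma 3.2.**

1. *Induction is exact on $\operatorname{Eff}$, and $\widetilde F_\xi$ is totally reflexive with complete resolution $H_\xi$.*
2. *Multiplication gives $\mathcal Y^1(-,B)\otimes_{\mathcal M}\mathcal Y\cong P_B(1)^{\ge0}$.*
3. *Let $X$ be a finitely presented $\mathcal Y$-module. For $n\gg0$ we have $X^n\in\operatorname{Eff}$, and multiplication gives $\widetilde{X^n}(-n)\cong X^{\ge n}$.*

*Proof.* We have $\widetilde F_\xi=\operatorname{Coker}(P_{M_1}\to P_{M_0})$. Exactness of $H_\xi$ at $P_{M_1}$ gives $\operatorname{Tor}_1^{\mathcal M}(F_\xi,\mathcal Y)=0$. Passing to filtered colimits proves (1).

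Exactness at $P_{M_0}$ shows that $\widetilde F\to P_B(1)$ is injective for each finitely generated $F\subset\mathcal Y^1(-,B)$. Taking the union and using Lemma 2.1(2) proves (2).

By (2), $\mathcal Y$ is the tensor category of the bimodule $\mathcal Y^1$ over $\mathcal M$. So (3) holds for finitely generated projectives. It follows for $X$ by right exactness. ∎

**Proposition 3.3.**

1. *If $\mathcal M$ has weak kernels and $\mathcal E$ has enough injectives, then the finitely presented right $\mathcal Y$-modules form an abelian category. The dual statement holds for left modules.*
2. *If $\mathcal E$ has enough projectives, then $\operatorname{eff}\mathcal M=\operatorname{mod}\underline{\mathcal M}$, where $\underline{\mathcal M}$ is $\mathcal M$ modulo projectives.*

*Proof.* (1) Choose a conflation with $M_{d+1}=B$ and $M_d$ injective. Then
$$\mathcal Y^{i+1}(-,B)=\operatorname{Coker}\big(\mathcal Y^i(-,M_1)\to\mathcal Y^i(-,M_0)\big)\qquad(i\ge0).$$
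By induction, $\mathcal Y^i(-,B)\in\operatorname{eff}$ for all $B$ and all $i\ge1$.

Let $K$ be the kernel of a map in $\operatorname{proj}\mathcal Y$. It is bounded below. Each $K^i$ is finitely generated, being the kernel of a map of finitely presented $\mathcal M$-modules. By Lemma 3.2(1) and (3), $K^{\ge n}\cong\widetilde{K^n}(-n)$ for large $n$. So $K$ is finitely generated.

(2) Each $F_\xi$ is finitely presented and vanishes on projectives. Conversely, $\underline{\mathcal M}(-,A)$ is the defect of a conflation with $M_0=A$ and $M_1$ projective, and $\operatorname{eff}$ is closed under kernels and cokernels. ∎

## 4. Cohomological modules

For a $\mathcal Y$-module $X$, put $C_\xi(X)=\operatorname{Hom}(H_\xi,X)=X\otimes_{\mathcal Y}H_\xi^*$. This is the complex
$$\cdots\to X^{i-1}(M_{d+1})\to X^i(M_0)\to\dots\to X^i(M_{d+1})\to X^{i+1}(M_0)\to\cdots,$$
with $X^i(M_j)$ in degree $j+(d+2)i$.

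Call $X$ *cohomological* if every $C_\xi(X)$ is exact. For $d=1$ this is the long exact sequence axiom for a δ-functor. By Lemma 2.1 and (F1), injective modules and modules of finite flat dimension are cohomological.

Put $\overline X=X/X\mathcal Y^{>0}$. By Lemmas 2.1(2) and 3.1(3),
$$(X\mathcal Y^{>0})^i\subset t(X^i),\quad\text{with equality if $X$ is cohomological.}\tag{4.1}$$

We regard left $\mathcal M$-modules as left $\mathcal Y$-modules concentrated in degree $0$. Then $X\otimes_{\mathcal Y}h^A(i)=\overline X^i(A)$. If $\operatorname{Tor}_{>0}^{\mathcal Y}(X,h^A(i))=0$ for all $A$, then
$$\operatorname{Tor}_j^{\mathcal Y}(X,W(i))=\operatorname{Tor}_j^{\mathcal M}(\overline X^i,W)\tag{4.2}$$
for every left $\mathcal M$-module $W$. To see this, resolve $W$ by sums of modules $h^A$. This observation holds for any nonnegatively graded category.

**Proposition 4.1.** *If $X$ is cohomological, then $\operatorname{fd}_{\mathcal Y}X=\sup_i\operatorname{fd}_{\mathcal M}\overline X^i$.*

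*Proof.* Consider the submodules $\mathcal Y\delta\subset P^A$, for $\delta\in\mathcal Y^1(A,B)$ and $B\in\mathcal M$. They form a directed system, because two classes combine to one in $\mathcal Y^1(A,B\oplus B')$. Their union is $(P^A)^{>0}$. Thus
$$h^A=\varinjlim P^A/\mathcal Y\delta.\tag{4.3}$$
If δ is the class of ξ, then one half of $H_\xi^*$ is a projective resolution of $P^A/\mathcal Y\delta$. Hence, for every module $X$ and every $n\ge1$,
$$\operatorname{Tor}_n^{\mathcal Y}\big(X,(P^A/\mathcal Y\delta)(i)\big)=H^{(d+2)i-n}C_\xi(X).\tag{4.4}$$
For cohomological $X$ these groups vanish. So (4.2) holds for all $i$, which proves "$\ge$".

Suppose the supremum is $m<\infty$, and let $W$ be a finitely presented left $\mathcal Y$-module. By the left versions of Lemmas 3.1 and 3.2, for large $n$ the module $W^{\ge n}$ is a filtered colimit of modules $\widetilde{F^\xi}(-n)$. These are cycle modules of the complexes $H_\xi^*$. Hence $\operatorname{Tor}_{>0}(X,W^{\ge n})=0$.

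The quotient $W/W^{\ge n}$ has a finite filtration whose factors are each concentrated in one degree. By (4.2), $\operatorname{Tor}_{>m}(X,W)=0$. ∎

## 5. Proof of Theorem A

By Lemma 3.2(1), the exact functor $F\mapsto\widetilde F$ induces a triangle functor
$$\Phi:D^b(\operatorname{eff})\to D_{sg}(\mathcal Y)$$
with image in $\underline{\mathrm{CM}}\,\mathcal Y$.

**Proposition 5.1.** *Φ is fully faithful, and its essential image is thick.*

*Proof.* Fix $F=F_\xi$. For $G\in\operatorname{eff}$, (F2) gives
$$T^n(G):=\operatorname{Hom}(\Phi F,\Phi G[n])=H^nC_\xi(\widetilde G).$$
Since $\widetilde G$ lives in degrees $\ge0$, we have $T^n(G)=0$ for $n<0$, and
$$T^0(G)=\operatorname{Ker}(G(M_0)\to G(M_1))=\operatorname{Hom}(F,G).$$

Embed $G$ in some $\mathcal Y^1(-,B)$, and let $G'$ run through the finitely generated submodules containing $G$. By Lemma 3.2(2), $\varinjlim C_\xi(\widetilde{G'})$ is the brutal truncation to degrees $\ge0$ of the exact complex $C_\xi(P_B(1))$. So for $n>0$, each element of $T^n(G)$ is killed by a monomorphism $G\to G'$ in $\operatorname{eff}$. The same holds for Yoneda classes in $\operatorname{Ext}^n_{\operatorname{eff}}(F,G)$.

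Therefore $\operatorname{Ext}^*_{\operatorname{eff}}(F,-)\to T^*$ is a morphism of δ-functors that is bijective in degree $0$, and both sides are elementwise effaceable in positive degrees. Induction on $n$, using the sequences $0\to G\to G'\to G'/G\to0$, shows that it is bijective in every degree. (This is the criterion of [BBD, 3.1.16], also used in [H1].)

Since $\operatorname{eff}$ generates $D^b(\operatorname{eff})$, the functor Φ is fully faithful. Its image is thick because the bounded derived category of an abelian category is idempotent complete [BS]. ∎

We need the following standard form of Lazard's theorem for complexes.

**Lemma 5.2.** *Let $P$ be a complex in $\operatorname{proj}\mathcal C$ with $P_j=0$ for $j\ll0$, and let $V$ be a bounded complex of flat modules. Every chain map $f:P\to V$ factors through a bounded complex $Q$ in $\operatorname{proj}\mathcal C$.*

*Proof.* Choose $a\le b$ such that $P_j=V_j=0$ for $j<a$ and $V_j=0$ for $j>b$. Put $Q_j=0$ outside $[a,b]$. We construct $P\xrightarrow{u}Q\xrightarrow{v}V$ by descending induction on $j\in[a,b]$.

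Given the data in degrees above $j$, let $C$ be the cokernel of
$$P_{j+1}\oplus Q_{j+2}\to P_j\oplus Q_{j+1},\qquad(x,y)\mapsto(\partial x,\ \partial y-ux).$$
It is finitely presented, and $(f_j,\partial v_{j+1})$ induces a map $C\to V_j$. By (F1), this map factors through a finitely generated projective $Q_j$. The factorization defines $u_j$, $v_j$ and $\partial:Q_{j+1}\to Q_j$, with the required identities. ∎

**Proposition 5.3.** *If $X\in\operatorname{mod}\mathcal Y$ and every $X^i$ has finite flat dimension over $\mathcal M$, then $X\in\operatorname{Im}\Phi$.*

*Proof.* By Lemmas 3.1(2) and 3.2(3), there is $m\ge d+1$ with $\operatorname{fd}X^i\le m$ for all $i$.

Let $\mathcal G$ be a set of representatives of the cycle modules of the complexes $H_\xi$. Each $G\in\mathcal G$ lies in $\operatorname{mod}\mathcal Y$. In $D_{sg}(\mathcal Y)$ it is a shift of some $\widetilde F_\xi$, so it lies in $\operatorname{Im}\Phi$. Each $G^i$ is a syzygy of $F_\xi$ or lies in $\operatorname{Eff}$, so $\operatorname{fd}G^i\le d+1$.

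*Step 1: embed $X$ in a module of finite flat dimension.* We use the small object argument, as in [ET]. Put $X_0=X$ and form the universal extensions
$$0\to X_n\to X_{n+1}\to\bigoplus_{G\in\mathcal G}\ \bigoplus_{e\in\operatorname{Ext}^1(G,X_n)}G\to0.$$
The maps $\operatorname{Ext}^1(G,X_n)\to\operatorname{Ext}^1(G,X_{n+1})$ vanish. By (F1), $X_\infty=\bigcup X_n$ satisfies $\operatorname{Ext}^1(\mathcal G,X_\infty)=0$. This says that $X_\infty$ is cohomological.

By construction $\operatorname{fd}X_\infty^i\le m$. So $\operatorname{fd}\overline{X}_\infty^{\,i}\le m+1$ by (4.1). Proposition 4.1 gives $\operatorname{fd}_{\mathcal Y}X_\infty<\infty$.

*Step 2: approximate $X_\infty$.* Call a submodule $Z$ with $X\subset Z\subset X_\infty$ *finite* if $Z/X$ has a finite filtration with factors in $\mathcal G$. We claim that every finitely generated submodule of $X_n$ lies in a finite submodule of $X_n$.

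This is clear for $n=0$. Let $U\subset X_{n+1}$ be finitely generated. After enlarging $U$, we may assume that its image in $X_{n+1}/X_n$ is a finite subsum $S$. Since $S$ is finitely presented, $U\cap X_n$ is finitely generated. By induction it lies in a finite $Z\subset X_n$. Then $(Z+U)/Z\cong S$, so $Z+U$ is finite.

*Step 3: conclude.* Let $P\to X$ be a resolution in $\operatorname{proj}\mathcal Y$. Lift the inclusion $X\subset X_\infty$ to a chain map from $P$ to a finite flat resolution of $X_\infty$. By Lemma 5.2, the chain map $P\to X_\infty$ factors through a bounded complex $Q$ in $\operatorname{proj}\mathcal Y$.

By Step 2, the image of $Q_0\to X_\infty$ lies in a finite submodule $Z$. So the inclusion $X\to Z$ factors through $Q$ in the derived category, and is zero in $D_{sg}(\mathcal Y)$. Hence $X$ is a summand of $(Z/X)[-1]\in\operatorname{Im}\Phi$. Since $\operatorname{Im}\Phi$ is thick, it contains $X$. ∎

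### The decomposition

Restriction from $\mathcal Y$ to $\mathcal M$ need not preserve finite generation, so we pass to larger categories. Let $\mathsf S(\mathcal C)$ be the Verdier quotient of $D^b(\operatorname{Mod}\mathcal C)$ by the thick subcategory of complexes of finite flat dimension. By Lemma 5.2 and the usual criterion for subcategories of Verdier quotients,
$$D_{sg}(\mathcal C)\to\mathsf S(\mathcal C)$$
is fully faithful. We identify $D_{sg}(\mathcal C)$ with its essential image. By Lemma 3.1(2), a complex with terms in $\operatorname{Eff}$ and bounded cohomology is zero in $\mathsf S(\mathcal M)$.

For $i\in\mathbb Z$ consider the adjoint pair
$$L_i=(-\otimes^{\mathbf L}_{\mathcal M}\mathcal Y)(-i),\qquad R_iX=X^i.$$
Both functors preserve bounded cohomology; for $L_i$ this is (3.3). Both preserve finite flat dimension: $L_i$ preserves flat modules, and $R_i$ sends flat modules to modules of flat dimension at most $d+1$. So they induce an adjoint pair between $\mathsf S(\mathcal M)$ and $\mathsf S(\mathcal Y)$.

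The unit $\mathrm{id}\to R_iL_i$ is invertible. For $j\ne i$ we have $R_jL_i=0$ on $\mathsf S(\mathcal M)$, because $\mathcal Y^{j-i}(-,A)\in\operatorname{Eff}$. Hence the $L_i$ are fully faithful, with mutually orthogonal images. They send $D_{sg}(\mathcal M)$ into $D_{sg}(\mathcal Y)$, and we put $L=\bigoplus_iL_i$.

All components of $\widetilde F$ lie in $\operatorname{Eff}$ for $F\in\operatorname{eff}$. So $R_i\Phi=0$, and $\operatorname{Hom}(\operatorname{Im}L,\operatorname{Im}\Phi)=0$.

*Claim. For $X\in D_{sg}(\mathcal Y)$, each $R_iX$ lies in $D_{sg}(\mathcal M)$, and almost all of them vanish.*

Every object of $D_{sg}(\mathcal Y)$ is a shift of a module, so we may assume $X\in\operatorname{mod}\mathcal Y$. The vanishing follows from Lemma 3.2(3).

Let $P\to X$ be a resolution in $\operatorname{proj}\mathcal Y$. Then $\overline P^{\,i}$ is a complex in $\operatorname{proj}\mathcal M$, and
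$$H_n(\overline P^{\,i})(A)=\operatorname{Tor}_n^{\mathcal Y}(X,h^A(i)).$$
Choose $a$ with $X^{<a}=0$. By (4.3) and (4.4), this homology vanishes for $n>\max\{0,(d+2)(i-a)\}$. So $\overline P^{\,i}\in K^{-,b}(\operatorname{proj}\mathcal M)$.

The kernel of $P^i\to\overline P^{\,i}$ therefore has bounded cohomology. Its terms lie in $\operatorname{Eff}$ by (4.1). Thus $R_iX\cong\overline P^{\,i}$ in $\mathsf S(\mathcal M)$, which proves the claim.

The counits now give a triangle in $D_{sg}(\mathcal Y)$,
$$\bigoplus_iL_iR_iX\to X\to X'\to,$$
with $R_iX'=0$ for all $i$. Up to shift, $X'$ is a module in $\operatorname{mod}\mathcal Y$ whose components have finite flat dimension. By Proposition 5.3, $X'\in\operatorname{Im}\Phi$. This proves the decomposition, and the remaining assertions of Theorem A follow. ∎

## 6. Proof of Theorem B

The next two lemmas explain why the formula does not involve $d$.

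**Lemma 6.1.** *If $X$ is cohomological, then $\operatorname{Ext}^j(\operatorname{eff},\overline X^i)=0$ for $j<d$. If $\mathcal Y^2=0$, then $\overline X^i$ is left exact.*

*Proof.* By (4.1), there is an exact sequence $0\to T\to X^i\to\overline X^i\to0$ with $T=t(X^i)$. Let $F\in\operatorname{eff}$. Then $\operatorname{Hom}(F,\overline X^i)=0$ by Lemma 3.1(4), and $\operatorname{Ext}^j(F,X^i)=0$ for $1\le j\le d$ by (3.1). Hence
$$\operatorname{Ext}^1(\operatorname{eff},T)=0,\qquad\operatorname{Ext}^j(F,\overline X^i)\hookrightarrow\operatorname{Ext}^{j+1}(F,T)\quad(1\le j\le d).$$
It suffices to show that $\operatorname{Ext}^k(F,T)=0$ for $1\le k\le d$, and also for $k=d+1$ when $\mathcal Y^2=0$.

A class in this group comes from some $e\in\operatorname{Ext}^k(F,G)$ along a map $G\to T$ with $G\in\operatorname{eff}$. Embed $G$ in some $\mathcal Y^1(-,B)$. By (3.2) and (F1), $e$ is killed by an inclusion $G\subset G'$ in $\operatorname{eff}$. Since $\operatorname{Ext}^1(G'/G,T)=0$, the map $G\to T$ extends to $G'$. So the class is zero. ∎

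**Lemma 6.2.** *If $\operatorname{Ext}^j(\operatorname{eff},N)=0$ for $j<d$, there is an exact sequence*
$$0\to N\to N'\to U\to0$$
*with $N'$ left exact and $\operatorname{fd}U\le2$.*

*Proof.* Let $N\to I^\bullet$ be a minimal injective resolution, with cosyzygies $C^0=N,C^1,\dots$. If $tC^j=0$, then $tI^j=0$, since $C^j\subset I^j$ is essential. So the hypothesis gives, by induction, $tI^j=0$ for $j<d$. Consequently
$$\operatorname{Ext}^k(F,C^d)\cong\operatorname{Ext}^{k+d}(F,N)\qquad(F\in\operatorname{eff},\ k\in\mathbb Z).$$

Put $G=tC^d$, and let $e\in\operatorname{Ext}^d(G,N)$ be the class given by the inclusion $G\subset C^d$. By Lemma 3.1(4), composition with $e$ gives maps
$$\operatorname{Ext}^k(F,G)\to\operatorname{Ext}^{k+d}(F,N)$$
that are bijective for $k\le0$ and injective for $k=1$.

Let $U$ be a $(d-1)$-st syzygy of $G$, with $U=G$ if $d=1$. Since $\operatorname{fd}G\le d+1$, we have $\operatorname{fd}U\le2$. Let $0\to N\to N'\to U\to0$ represent $e$ under $\operatorname{Ext}^d(G,N)\cong\operatorname{Ext}^1(U,N)$.

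Projective modules are left exact, so dimension shifting gives $\operatorname{Ext}^{j-d+1}(F,G)\cong\operatorname{Ext}^j(F,U)$ for $j\le d$. Under this identification the connecting map
$$\operatorname{Ext}^j(F,U)\to\operatorname{Ext}^{j+1}(F,N)$$
is composition with $e$, up to sign. It is therefore bijective for $j<d$ and injective for $j=d$. The long exact sequence gives $\operatorname{Ext}^j(F,N')=0$ for $j\le d$. ∎

*Proof of Theorem B.* Write $r=r(\mathcal M)$.

**If $\mathcal Y$ is Gorenstein, so is $\mathcal M$.** The exact functor $X\mapsto X^0$ has a right adjoint. It sends an injective $\mathcal M$-module $I$ to an injective $\mathcal Y$-module $X_I$, given by
$$X_I^i(A)=\operatorname{Hom}_{\mathcal M}(\mathcal Y^{-i}(-,A),I).$$
In particular $X_I^0=I$. By (4.1) and Proposition 4.1,
$$\operatorname{fd}(I/tI)\le\operatorname{Gd}\mathcal Y.\tag{6.1}$$
Hence $\operatorname{fd}I\le\max\{\operatorname{Gd}\mathcal Y,d+1\}$. The same holds on the left.

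From now on assume that $\mathcal M$ is Gorenstein. Then $r<\infty$ by (F3).

**Upper bound.** Let $X$ be an injective $\mathcal Y$-module. We have
$$\operatorname{Ext}^j_{\mathcal M}(N,X^i)=\operatorname{Hom}_{\mathcal Y}\big(\operatorname{Tor}_j^{\mathcal M}(N,\mathcal Y)(-i),X\big).$$
By (3.3), $X^i$ has finite injective dimension, and hence finite flat dimension. By (4.1), $\overline X^i$ also has finite flat dimension.

If $\mathcal Y^2=0$, Lemma 6.1 gives $\operatorname{fd}\overline X^i\le r$. In general, apply Lemma 6.2 to $N=\overline X^i$. The module $N'$ is left exact of finite flat dimension, so
$$\operatorname{fd}\overline X^i\le\max\{\operatorname{fd}N',\operatorname{fd}U-1\}\le\max\{r,1\}.$$
By Proposition 4.1, the same bounds hold for $\operatorname{fd}X$.

By symmetry, injective left $\mathcal Y$-modules have finite flat dimension. By (F3) they obey the same bounds. So $\mathcal Y$ is Gorenstein, with the asserted upper bound.

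**The bound $\operatorname{Gd}\mathcal Y\ge r$.** Let $N$ be left exact of finite flat dimension. By (3.1), $\operatorname{Tor}_{>0}(N,F^\xi)=0$ for all ξ. The left version of Lemma 3.1 then gives $\operatorname{Tor}^{\mathcal M}_{>0}(N,\mathcal Y)=0$.

So $\widetilde N$ has finite flat dimension, and is cohomological. By Proposition 4.1 and (F3),
$$\operatorname{fd}N=\operatorname{fd}\widetilde N\le\operatorname{Gd}\mathcal Y.$$

**If $\operatorname{Gd}\mathcal Y=0$, then $\mathcal Y^2=0$.** Embed $J=\mathcal Y^1(-,B)$ in an injective $\mathcal M$-module $I$. By (6.1), $I/tI$ is flat, hence left exact. Thus for $F\in\operatorname{eff}$,
$$\operatorname{Ext}^{d+1}(F,tI)\cong\operatorname{Ext}^d(F,I/tI)=0.$$

The module $tI/J$ is a filtered colimit of objects of $\operatorname{eff}$, and $\operatorname{Ext}^1(\operatorname{eff},J)=0$. So $0\to J\to tI\to tI/J\to0$ is a filtered colimit of split sequences. It follows that $\operatorname{Ext}^{d+1}(F,J)$ embeds in $\operatorname{Ext}^{d+1}(F,tI)=0$.

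By (3.2), every product of two classes of degree one vanishes. Hence $\mathcal Y^2=0$ by Lemma 2.1(2). ∎

## 7. Proofs of Theorems C and D

### Proof of Theorem C

In each case we first bound the projective dimensions of finitely presented $\mathcal M$-modules. Such a bound implies that $D_{sg}(\mathcal M)=0$. It also implies that $\mathcal M$ has finite weak global dimension, so $\mathcal M$ is Gorenstein. By Theorems A and B, it then remains to determine $r(\mathcal M)$.

**(1)** Given a morphism in $\mathcal M$, resolve its kernel in $\mathcal E$ by $d$ objects of $\mathcal M$. This resolution stays exact under $\operatorname{Hom}(\mathcal M,-)$, by dimension shifting. So finitely presented modules have projective dimension at most $d+1$.

We show that $r(\mathcal M)=0$, that is, left exact modules are flat. This is also proved in [EN2]; here is a direct argument.

Let $W=\operatorname{Coker}(h^B\to h^A)$ be the left module presented by $f:A\to B$. Choose $g:K\to A$ in $\mathcal M$ with image $\operatorname{Ker}f$. Let $W'$ be the kernel of the induced map $W\to h^K$.

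An element of $W'(T)$ is represented by a map $a:A\to T$ that factors through $\operatorname{Im}f$. Push out $\operatorname{Im}f\subset B$ along this factorization, and embed the pushout in an object $T'\in\mathcal M$. We obtain a monomorphism $u:T\to T'$ such that $ua$ factors through $f$. Coresolving its cokernel shows that $u$ is the first map of a conflation. By the left version of Lemma 3.1, $W'$ is a filtered colimit of modules $F^\xi$.

Now suppose that $N$ is left exact with $m=\operatorname{fd}N\ge1$. Then $\operatorname{Tor}_m(N,W')=0$ by (3.1). Also $\operatorname{Tor}_m(N,W/W')=0$, because $W/W'$ embeds in a projective module. So $\operatorname{Tor}_m(N,W)=0$ for every finitely presented $W$, a contradiction.

**(2)** Since $\mathcal E$ has kernels, finitely presented modules have projective dimension at most $2$.

Let $N$ be left exact, and let $K$ be the kernel of a map $h_B\to N$. Suppose that $x\in K(A)$ and $f:A'\to A$ satisfy $xf=0$. Then $x=x'c$, where $c:A\to C$ is the cokernel of $f$ and $x'\in h_B(C)$.

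Cokernels in a quasi-abelian category are admissible epimorphisms. So $N(c)$ is injective, and $x'\in K(C)$. By the equational criterion, $K$ is flat. Thus every finitely generated submodule of $N$ has flat dimension at most $1$, and so does $N$. Hence $r(\mathcal E)\le1$.

**(3)** We use the comparison lemma for resolving subcategories [ABr, Lemma 3.12]: if the $s$-th kernel in one $\mathcal E$-resolution of a module lies in $\mathcal E$, then so does the $s$-th kernel in every $\mathcal E$-resolution of it.

Let $n$ be minimal as in the statement. For a Λ-module $V$ write $h_V=\operatorname{Hom}_\Lambda(-,V)|_{\mathcal E}$. If $V$ is finitely generated, iterated right $\mathcal E$-approximations give a resolution of $h_V$ by representables. By the comparison lemma, it can be stopped at length $n$. Every finitely presented $\mathcal E$-module has a second syzygy of the form $h_V$, so it has projective dimension at most $n+2$.

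A left exact module $N$ is isomorphic to $h_V$ with $V=N(\Lambda)$, as one sees from projective presentations in $\mathcal E$. Writing $V$ as the union of its finitely generated submodules gives $r(\mathcal E)\le n$.

Conversely, let $V$ be finitely generated. Then $h_V\in\operatorname{mod}\mathcal E$ is left exact, so $\operatorname{pd}h_V=\operatorname{fd}h_V\le r(\mathcal E)$. Evaluating a resolution at Λ gives an $\mathcal E$-resolution of $V$ of length at most $r(\mathcal E)$. By the comparison lemma, $n\le r(\mathcal E)$. Finally, $n\ge1$ because $\mathcal E$ is proper.

**The Cohen–Macaulay case.** The subcategory $\mathrm{CM}\,R$ is resolving, and it is contravariantly finite by [ABu]. The least $n$ is $\dim R$, by the depth lemma. It has weak kernels and enough projectives. By canonical duality it also has weak cokernels and enough injectives. Now apply (3) and Proposition 3.3. ∎

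### Proof of Theorem D

If $\mathcal M$ is $d\mathbb Z$-cluster tilting, all assertions follow from Theorem C(1) and Proposition 3.3.

Conversely, suppose that $\mathcal M$ is $d$-cluster tilting and $\operatorname{Gd}\mathcal Y\le1$. Let $D$ be the vector space duality, ν the Nakayama functor, and $\tau_d=\tau\Omega^{d-1}$. We use two results of Iyama [I, Theorems 2.3 and 2.3.1]:

- $\tau_d$ is a bijection from the indecomposable nonprojectives of $\mathcal M$ to its indecomposable noninjectives.
- There is a natural isomorphism $\operatorname{Ext}^d(A,\tau_dM)\cong D\underline{\operatorname{Hom}}(M,A)$ for $A,M\in\mathcal M$.

Fix $M\in\mathcal M$. The module $X=DP^M$ is injective, so $\operatorname{fd}X\le1$. A projective cover $Q\to A$ embeds $h^A$ in the projective left $\mathcal Y$-module $h^Q=P^Q$. Hence $\operatorname{Tor}^{\mathcal Y}_{>0}(X,h^A)=0$ for all $A$. By (4.2), $\operatorname{fd}_{\mathcal M}\overline X^0\le1$.

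The space $\overline X^0(A)$ is dual to
$$\{a:M\to A\mid\gamma a=0\text{ for every morphism }\gamma\text{ of positive degree in }\mathcal Y\}.$$
By Iyama's duality, this is the space of maps factoring through a projective module. Let $Q_\bullet\to M$ be a minimal projective resolution, and write $(-)^*=\operatorname{Hom}_\Lambda(-,\Lambda)$. The space just described is the image of $A\otimes_\Lambda M^*\to A\otimes_\Lambda Q_0^*$.

Dualizing, $\overline X^0$ is the image of $\operatorname{Hom}(-,\nu Q_0)\to\operatorname{Hom}(-,\nu M)$ on $\mathcal M$. With $B=\operatorname{Ker}(\nu Q_0\to\nu M)$ we get an exact sequence
$$0\to\operatorname{Hom}_\Lambda(-,B)|_{\mathcal M}\to h_{\nu Q_0}\to\overline X^0\to0.$$
The first term is flat and finitely presented, hence representable. Evaluating at Λ shows that $B\in\mathcal M$.

Since $\operatorname{Ext}^j(M,\Lambda)=0$ for $0<j<d$, the sequence
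$$0\to\tau_dM\to\nu Q_d\to\dots\to\nu Q_1\to B\to0$$
is exact. Therefore $\operatorname{Ext}^{j+d}(-,\tau_dM)\cong\operatorname{Ext}^j(-,B)$ for $j\ge1$.

Every object of $\mathcal M$ is the sum of an injective module and some $\tau_dM$. So for $j\ge1$, the vanishing of $\operatorname{Ext}^j(\mathcal M,\mathcal M)$ implies that of $\operatorname{Ext}^{j+d}(\mathcal M,\mathcal M)$. Starting from $0<j<d$, we conclude that $\mathcal M$ is $d\mathbb Z$-cluster tilting. ∎

**Remark 7.1 (coherence can fail).** Let $d=1$, and let $\mathcal E$ be the category of finite length modules over $R=k[[x,y]]$. On $\mathcal E$ we have $\operatorname{Ext}^2(-,k)\cong D\operatorname{Hom}(k,-)$. So a nonzero $\gamma\in\operatorname{Ext}^2(k,k)$ satisfies $\gamma a=0$ exactly when $a:A\to k$ is not a split epimorphism.

If the kernel of $\gamma:P_k\to P_k(2)$ were finitely generated, there would be a right almost split map $A\to k$ in $\mathcal E$. It would be right almost split over $R_s=R/(x,y)^s$ for all large $s$, so the lengths of the modules $\tau_{R_s}k$ would be bounded. But $\tau_{R_s}k$ is dual to the cokernel of a map $R_s\to R_s^2$, so its length is at least that of $R_s$.

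Thus $\mathcal Y$ is not coherent, although Theorem C(1) applies to it.
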